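\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give a short proof that a continuous totally positive function
$g\in L^1(\bR)$ generates a Gabor frame over $\alpha\bZ\times\beta\bZ$
if and only if $\alpha\beta<1$. The proof counts sign changes, treats
rational and irrational lattices alike, and yields an explicit lower
frame bound.
\end{abstract}

\title[Totally Positive Functions and Gabor Frames]{Totally Positive
Functions and Gabor Frames: A Proof by Counting Sign Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The time-frequency shifts of the Gaussian along a lattice form a frame
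as soon as the density of the lattice exceeds one. This theorem of
Lyubarskii~\cite{Lyu92} and Seip and Wallst\'en~\cite{SW92} is now known
to extend, for rectangular lattices, to every continuous totally
positive window. The purpose of this note is to derive the extension
from an elementary fact about finite matrices.

For $g\in L^2(\bR)$ and $\alpha,\beta>0$ put
$g_{k,l}(t)=e^{2\pi i\beta lt}g(t-\alpha k)$. The Gabor family
$\cG(g,\alpha,\beta)=\{g_{k,l}:k,l\in\bZ\}$ is a \emph{frame} if, for
some $A,B>0$,
\begin{equation}\label{eq:frame}
 A\|f\|_2^2\le\sum_{k,l\in\bZ}|\langle f,g_{k,l}\rangle|^2\le B\|f\|_2^2
 \qquad\text{for all } f\in L^2(\bR).
\end{equation}
Throughout, a \emph{totally positive function} is a non-zero
$g\in L^1(\bR)$ such that
\begin{equation}\label{eq:tp}
 \det\big(g(x_j-y_k)\big)_{j,k=1}^n\ge0
\end{equation}
whenever $n\in\bN$, $x_1<\dots<x_n$, and $y_1<\dots<y_n$.

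We use two classical results of Schoenberg~\cite{Sch51}. First, such a
function decays exponentially: $0\le g(t)\le Ce^{-\kappa|t|}$ for some
$C,\kappa>0$. Second, the Fourier transforms
$\hat g(\xi)=\int g(t)e^{-2\pi it\xi}\,dt$ of the totally positive
functions are exactly the functions
\begin{equation}\label{eq:sch}
 \hat g(\xi)=C_0\,e^{-\gamma\xi^2}e^{2\pi i\nu\xi}
 \prod_{j=1}^\infty\frac{e^{2\pi i\nu_j\xi}}{1+2\pi i\nu_j\xi},
\end{equation}
where $C_0>0$, $\gamma\ge0$, $\nu,\nu_j\in\bR$, and
$0<\gamma+\sum_j\nu_j^2<\infty$. If $\gamma=0$ and only one $\nu_j$ is
non-zero, then $g$ is a multiple of a translate of
$e^{-t/\nu_j}\chi_{(0,\infty)}(t/\nu_j)$, and we call $g$ a
\emph{one-sided exponential}. In all other cases $\hat g\in L^1(\bR)$,
and we identify $g$ with its continuous representative. (This
representative satisfies \eqref{eq:tp} for almost all choices of the
points, hence for all.)

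Gabor frames with a finite product in \eqref{eq:sch} were characterized
by Gr\"ochenig and St\"ockler~\cite{GS13} for $\gamma=0$, and by
Gr\"ochenig, Romero, and St\"ockler~\cite{GRS18} for $\gamma>0$. The
first result for the whole class is due to Gr\"ochenig~\cite{Gro23}.

\begin{tm}\label{rational}
Let $g$ be totally positive and not a one-sided exponential, and let
$\alpha\beta$ be rational. Then $\cG(g,\alpha,\beta)$ is a frame if and
only if $\alpha\beta<1$.
\end{tm}

Recently de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska, and
Taylor~\cite{DGLST26} removed the arithmetic hypothesis. Since
rationality plays no role in our argument, we prove
Theorem~\ref{rational} in their stronger form.

\begin{tm}\label{main}
Let $g$ be totally positive and not a one-sided exponential, and let
$\alpha,\beta>0$ be arbitrary. Then $\cG(g,\alpha,\beta)$ is a frame if
and only if $\alpha\beta<1$.
\end{tm}

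The proofs in \cite{Gro23} and \cite{DGLST26} invert a bi-infinite
matrix $\big(g(j+\delta_j-k)\big)_{j,k\in\bZ}$. Both import three
substantial results: the theorem of de Boor, Friedland, and
Pinkus~\cite{BFP82} on infinite totally positive matrices, the
uniqueness of the zero of the Zak transform~\cite{KS14,Klo15,VU17}, and
spectral invariance for matrices with off-diagonal decay. Injectivity
then needs a separate argument, based on Zibulski--Zeevi matrices in
\cite{Gro23} and on Fredholm theory and limit operators in
\cite{DGLST26}.

The proof below imports none of these results and inverts no matrix.
Apart from Schoenberg's theorems, it quotes only the textbook facts that
exclude $\alpha\beta\ge1$. Its one principle is that a combination of
$r$ periodized translates of $g$ cannot change sign more than $r$ times
per period (Lemma~\ref{count}). Applied to two translates and three
points, this gives what we need about the zeros of the Zak transform.
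Applied to $p-1$ translates and $p$ points, it gives the lower frame
bound.

Several ideas are borrowed. From \cite{Gro23} we take the selection of
one sampling point between consecutive zeros of the Zak transform, so
that the latter alternates on these points. The role of alternating
vectors goes back to \cite{BFP82}. Lemmas~\ref{finite} and~\ref{count}
are weak forms of the variation diminishing property and of its periodic
version~\cite{Kar68,MSW59}. In Section~3 we exclude an interval of zeros
with a first order differential operator, as Kloos did in~\cite{Klo15}.
Bounding coefficients by comparison with an alternating function is a
classical device in spline theory, see e.g.~\cite{dB90}, and slowly
varying weights are standard in decay estimates for inverse
matrices~\cite{Jaf90}. Krishtal and Wu~\cite{KW26} also use alternation
and weights for totally positive kernels, in a problem where the nodes
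may be chosen freely. Our contribution is the periodized comparison in
Proposition~\ref{stable}, which replaces all of the operator theory in
\cite{Gro23,DGLST26}.

Section~2 contains the standard reductions and the counting lemma.
Section~3 deals with the zeros of the Zak transform. In Section~4 we
prove the main estimate and deduce Theorem~\ref{main}.

\section{Tools}

In this section $g$ is an arbitrary totally positive function.

\subsection{Reduction.}
Translations and dilations preserve total positivity and continuity.
Translating $g$ does not change the frame bounds, and a unitary dilation
maps $\cG(g,\alpha,\beta)$ onto
$\cG(\beta^{-1/2}g(\cdot/\beta),\alpha\beta,1)$. From now on we therefore
take $\beta=1$.

\subsection{Criteria for Gabor frames.}
The following criterion is well known \cite{Jan95,RS97}.

\begin{lemma}\label{fiber}
Assume that there is an $A>0$ such that
\begin{equation}\label{eq:fiber}
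 \sum_{j\in\bZ}\Big|\sum_{k\in\bZ}c_k\,g(x+\alpha j-k)\Big|^2
 \ge A\|c\|_2^2
\end{equation}
for all $x\in[0,1]$ and all finitely supported real sequences $c$. Then
$\cG(g,\alpha,1)$ is a frame with lower bound $A$.
\end{lemma}

\begin{proof}
Since $g$ is real, \eqref{eq:fiber} also holds for complex $c$. By the
decay of $g$ and Schur's test, its left side is at most $B\|c\|_2^2$,
with $B$ independent of $x$. For compactly supported $f\in L^2(\bR)$,
Parseval's identity on $[0,1]$ gives
$$
 \sum_{j,l\in\bZ}|\langle f,g_{-j,l}\rangle|^2
 =\int_0^1\sum_{j\in\bZ}\Big|\sum_{k\in\bZ}f(x-k)\,g(x+\alpha j-k)\Big|^2dx .
$$
As $\int_0^1\sum_k|f(x-k)|^2dx=\|f\|_2^2$, we obtain \eqref{eq:frame} on
a dense subspace, and hence on $L^2(\bR)$.
\end{proof}

\subsection{Sign changes.}
A real vector is \emph{alternating} if its entries are non-zero and
consecutive entries have opposite signs. A function \emph{alternates} at
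$x_1<\dots<x_n$ if its values there form an alternating vector.

\begin{lemma}\label{finite}
If a real linear combination of $r$ translates of $g$ alternates at $n$
points, then $r\ge n$.
\end{lemma}

\begin{proof}
By \eqref{eq:tp} it suffices to show that a matrix $G$ with $n$ rows and
non-negative minors has rank $n$ if its range contains an alternating
vector $b$. This is clear for $n=1$. For $n>1$, the first $n-1$ rows
are independent by induction. Suppose that the rank is $n-1$, and let
$G'$ be an $n\times(n-1)$ submatrix with the same range as $G$. Then
$$
 0=\det(b\,|\,G')=\sum_{j=1}^n(-1)^{j+1}b_j\Delta_j ,
$$
where the maximal minors $\Delta_j$ of $G'$ are non-negative and not all
zero. This is impossible, because the numbers $(-1)^{j+1}b_j$ are
non-zero and of one sign.
\end{proof}

\subsection{The Zak transform.}
The Zak transform with period $p>0$ is
$Z_pg(x,\xi)=\sum_{l\in\bZ}g(x-lp)e^{2\pi ilp\xi}$. We work with its
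real-valued section
$$
 h_p(x)=Z_pg\big(x,\tfrac1{2p}\big)=\sum_{l\in\bZ}(-1)^lg(x-lp),
$$
and we write $h=h_1$. Note that $h_p(x+p)=-h_p(x)$. The next statement
is the periodic version of Lemma~\ref{finite}.

\begin{lemma}\label{count}
Let $n$ be odd and $x_1<\dots<x_n<x_1+p$. If a real linear combination
$F=\sum_{i=1}^ra_ih_p(\cdot-y_i)$ alternates at $x_1,\dots,x_n$, then
$r\ge n$.
\end{lemma}

\begin{proof}
Choose $L\in\bN$ such that
$$
 \sum_{i=1}^r|a_i|\sum_{|l|>L}g(x_j-y_i-lp)<|F(x_j)|,
 \qquad j=1,\dots,n .
$$
Let $K\in\bN$. Since $n$ is odd and $F(x+p)=-F(x)$, the function $F$
alternates at the $n(2K+1)$ points $x_j+kp$, $|k|\le K$. By the choice
of $L$, the finite sum
$$
 \sum_{i=1}^r\ \sum_{|l|\le K+L}(-1)^la_i\,g(\cdot-y_i-lp)
$$
has the same sign as $F$ at each of these points. Lemma~\ref{finite}
gives $r(2K+2L+1)\ge n(2K+1)$. Now let $K\to\infty$.
\end{proof}

\section{Zeros}

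We first apply Lemma~\ref{count} with two translates and three points.

\begin{lemma}\label{three}
Let $g$ be totally positive, not necessarily continuous. If $x<z<x+1$
and $h(x)h(z)>0$, then $h$ has no zero in $(x,z)$.
\end{lemma}

\begin{proof}
If $h(y)=0$ with $x<y<z$, then $h-\epsilon\,h(\cdot+x-y)$ alternates at
$x,y,z$ for small $\epsilon>0$. This contradicts Lemma~\ref{count}.
\end{proof}

The next proposition is the only part of the theorem of
\cite{KS14,Klo15,VU17} that we need.

\begin{prop}\label{zero}
Let $g$ be totally positive and not a one-sided exponential. Then $h$ is
continuous, and its zero set is $x_0+\bZ$ for some $x_0\in\bR$.
\end{prop}

\begin{proof}
The series for $h$ converges locally uniformly, so $h$ is continuous.
Since $h(x+1)=-h(x)$, its zero set is non-empty and $1$-periodic. Also
$h\not\equiv0$, because $\int_0^1h(x)e^{-\pi ix}dx=\hat g(\frac12)\ne0$
by \eqref{eq:sch}.

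Suppose that $h(a)=h(b)=0$ with $a<b<a+1$. After replacing the pair
$a,b$ by $b,a+1$ if necessary, we have $h(z)\ne0$ for some
$z\in(b,a+1)$. Then
\begin{equation}\label{eq:flat}
 h=0\quad\text{on }[a,b].
\end{equation}
Indeed, a non-zero value of $h$ in $(a,b)$ would have the sign of $h(z)$
or of $h(z-1)$, and Lemma~\ref{three} would give $h(b)\ne0$ or
$h(a)\neq0$, respectively.

If all $\nu_j$ in \eqref{eq:sch} vanish, then $g$ is a Gaussian and $h$
is entire, so \eqref{eq:flat} is impossible. Otherwise pick
$\tau=\nu_j\ne0$. As $g$ is not a one-sided exponential,
$(1+2\pi i\tau\xi)\hat g(\xi)$ is again of the form \eqref{eq:sch}.
Hence the distribution $g+\tau g'$ is a totally positive function
$\tilde g$. The bounded function
$\tilde h=\sum_l(-1)^l\tilde g(\cdot-l)$ equals $h+\tau h'$ as a
distribution. Thus $e^{x/\tau}h(x)$ is locally absolutely continuous,
and
$$
 \big(e^{x/\tau}h(x)\big)'=\tau^{-1}e^{x/\tau}\,\tilde h(x)
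 \qquad\text{a.e.}
$$
By \eqref{eq:flat}, $\tilde h=0$ almost everywhere on $[a,b]$. On the
other hand, $h(b)=h(a+1)=0\ne h(z)$, so there are points $b<s<t<a+1$
with $\tilde h(s)\tilde h(t)<0$. Then $\tilde h(t-1)\tilde h(s)>0$, and
Lemma~\ref{three}, applied to $\tilde g$, shows that $\tilde h$ has no
zero in $(t-1,s)\supset[a,b]$. This is a contradiction.
\end{proof}

\section{Stability}

We now apply Lemma~\ref{count} with $p-1$ translates and $p$ points. The
idea is as follows. Suppose that $\sum_kc_kg(\cdot-k)$ has a large
coefficient but small samples. By subtracting its periodization from $h$
we can cancel one translate in every period without losing a sign
change, which is impossible. This alone gives an $\ell^\infty$-estimate.
To reach $\ell^2$, we let the coefficients of $h$ grow slowly.

Fix $D>0$ such that $\sum_{k\in\bZ}|k|\,g(x-k)\le D$ for all
$x\in[0,1]$.

\begin{prop}\label{stable}
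Let $g$ be totally positive, and let $x_j=j+\delta_j$, where
$\delta_j\in[0,1)$ and $h(\delta_j)\ge\mu>0$ for all $j\in\bZ$. Put
$\eta=\mu/D$. If $c$ is a finitely supported real sequence and
$v=\sum_kc_kg(\cdot-k)$, then
\begin{equation}\label{eq:local}
 |c_m|\le\frac2\mu\,\sup_{j\in\bZ}\frac{|v(x_j)|}{1+\eta|j-m|}
 \qquad\text{for all }m\in\bZ,
\end{equation}
and consequently
\begin{equation}\label{eq:l2}
 \sum_{j\in\bZ}|v(x_j)|^2\ge\frac{\mu^3}{4\mu+8D}\,\|c\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
The hypotheses are invariant under a shift of the indices, so it is
enough to prove \eqref{eq:local} for $m=0$. Suppose that it fails. After
multiplying $c$ by a constant, we have $c_0=2$ and, for some
$\theta<\mu$,
$$
 |v(x_j)|\le\theta\,(1+\eta|j|)\qquad\text{for all }j\in\bZ .
$$
Let $p=2N+1$, where $N\in\bN$ is so large that $c$ is supported in
$[-N,N]$, and set
$$
 v_p=\sum_{l\in\bZ}(-1)^lv(\cdot-lp)=\sum_{|k|\le N}c_k\,h_p(\cdot-k).
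$$
For $|j|\le N$ and $l\ne0$ we have $|x_j-lp|\ge|l|N$. Since $v$ decays
exponentially, we can fix $N$ such that $|v_p(x_j)-v(x_j)|<\mu-\theta$
for all $|j|\le N$. Then
\begin{equation}\label{eq:small}
 |v_p(x_j)|<\mu\,(1+\eta|j|),\qquad|j|\le N .
\end{equation}

Next, put $w_k=2+\eta\dist(k,p\bZ)$ and
$$
 u=\sum_{k\in\bZ}(-1)^kw_k\,g(\cdot-k)
  =\sum_{|k|\le N}(-1)^kw_k\,h_p(\cdot-k).
$$
The two sums agree because $w$ is $p$-periodic and $p$ is odd. Since
$|w_{j+k}-w_j|\le\eta|k|$, we obtain for $|j|\le N$
\begin{equation}\label{eq:large}
\begin{split}
 (-1)^ju(x_j)&=\sum_{k\in\bZ}(-1)^kw_{j+k}\,g(\delta_j-k)\\
 &\ge w_jh(\delta_j)-\eta D\ \ge\ \mu(w_j-1)\ =\ \mu\,(1+\eta|j|).
\end{split}
\end{equation}

By \eqref{eq:small} and \eqref{eq:large}, $u-v_p$ alternates at the $p$
points $x_{-N}<\dots<x_N$, and $x_N<x_{-N}+p$. But $w_0=c_0$, so $u-v_p$
is a combination of only $p-1$ translates of $h_p$. This contradicts
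Lemma~\ref{count} and proves \eqref{eq:local}.

Finally, square \eqref{eq:local}, replace the supremum by a sum, and sum
over $m$. As $\sum_{m\in\bZ}(1+\eta|m|)^{-2}\le1+2/\eta$, this gives
\eqref{eq:l2}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorems~\ref{rational} and~\ref{main}]
Recall that $\beta=1$. By Proposition~\ref{zero} and the identity
$h(x+1)=-h(x)$, we may translate $g$ so that $h(0)=0$ and $h>0$ on
$(0,1)$.

Let $\alpha<1$. Put $I=[\frac{1-\alpha}2,\frac{1+\alpha}2]\subset(0,1)$
and $\mu=\min_Ih>0$. The intervals $j+I$, $j\in\bZ$, are disjoint,
closed, and of length $\alpha$. Hence, for any $x\in\bR$, each of them
contains a point $x_j$ of $x+\alpha\bZ$. Now \eqref{eq:l2} implies
\eqref{eq:fiber}, and by Lemma~\ref{fiber} the family $\cG(g,\alpha,1)$
is a frame with lower bound
$$
 A=\frac{\mu^3}{4\mu+8D}.
$$

The converse is classical. By the density theorem
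\cite[Cor.~7.5.1]{Gro01}, no window generates a frame when $\alpha>1$.
For $\alpha=1$ the frame property requires that $|Z_1g|$ be essentially
bounded away from zero \cite[Cor.~8.3.2]{Gro01}. This fails, because
$Z_1g$ is continuous and $Z_1g(0,\frac12)=h(0)=0$.
\end{proof}

The group structure of $\alpha\bZ$ was not used in the proof of
sufficiency. The same argument, with the same $A$, shows that
$\{e^{2\pi ilt}g(t-\lambda):\lambda\in\Lambda,\ l\in\bZ\}$ is a frame
for every separated set $\Lambda\subset\bR$ that meets all closed
intervals of length $\alpha<1$. In the language of shift-invariant
spaces, \eqref{eq:l2} is the sampling half of the Kadets-type theorem
\cite[Thm.~1.2]{DGLST26}, with an explicit constant.

\begin{thebibliography}{99}

\bibitem{dB90} C.~de Boor, \emph{The exact condition of the B-spline
basis may be hard to determine}, J. Approx. Theory \textbf{60} (1990),
344--359.

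\bibitem{BFP82} C.~de Boor, S.~Friedland, and A.~Pinkus, \emph{Inverses
of infinite sign regular matrices}, Trans. Amer. Math. Soc. \textbf{274}
(1982), 59--68.

\bibitem{DGLST26} J.~de Dios Pont, K.~Gr\"ochenig, L.~Liehr,
I.~Shafkulovska, and M.~A. Taylor, \emph{Gabor frames of totally
positive functions: a complete characterization}, arXiv:2608.04992
(2026).

\bibitem{Gro01} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency
Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Gro23} K.~Gr\"ochenig, \emph{Totally positive functions and
Gabor frames over rational lattices}, Adv. Math. \textbf{427} (2023),
109113; arXiv:2301.00857.

\bibitem{GRS18} K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler,
\emph{Sampling theorems for shift-invariant spaces, Gabor frames, and
totally positive functions}, Invent. Math. \textbf{211} (2018),
1119--1148.

\bibitem{GS13} K.~Gr\"ochenig and J.~St\"ockler, \emph{Gabor frames and
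totally positive functions}, Duke Math. J. \textbf{162} (2013),
1003--1031.

\bibitem{Jaf90} S.~Jaffard, \emph{Propri\'et\'es des matrices ``bien
localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 461--476.

\bibitem{Jan95} A.~J.~E.~M. Janssen, \emph{Duality and biorthogonality
for Weyl--Heisenberg frames}, J. Fourier Anal. Appl. \textbf{1} (1995),
403--436.

\bibitem{Kar68} S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford
University Press, Stanford, 1968.

\bibitem{Klo15} T.~Kloos, \emph{Zeros of the Zak transform of totally
positive functions}, J. Fourier Anal. Appl. \textbf{21} (2015),
1130--1145.

\bibitem{KS14} T.~Kloos and J.~St\"ockler, \emph{Zak transforms and
Gabor frames of totally positive functions and exponential B-splines},
J. Approx. Theory \textbf{184} (2014), 209--237.

\bibitem{KW26} I.~A. Krishtal and J.~Wu, \emph{Totally positive
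interpolation and critical sampling of positive operator orbits},
arXiv:2611.20122 (2026).

\bibitem{Lyu92} Yu.~I. Lyubarskii, \emph{Frames in the Bargmann space of
entire functions}, in: Entire and Subharmonic Functions, Adv. Soviet
Math. \textbf{11}, Amer. Math. Soc., Providence, 1992, 167--180.

\bibitem{MSW59} J.~C. Mairhuber, I.~J. Schoenberg, and R.~E. Williamson,
\emph{On variation diminishing transformations on the circle}, Rend.
Circ. Mat. Palermo (2) \textbf{8} (1959), 241--270.

\bibitem{RS97} A.~Ron and Z.~Shen, \emph{Weyl--Heisenberg frames and
Riesz bases in $L_2(\bR^d)$}, Duke Math. J. \textbf{89} (1997),
237--282.

\bibitem{Sch51} I.~J. Schoenberg, \emph{On P\'olya frequency functions.
I. The totally positive functions and their Laplace transforms},
J. Analyse Math. \textbf{1} (1951), 331--374.

\bibitem{SW92} K.~Seip and R.~Wallst\'en, \emph{Density theorems for
sampling and interpolation in the Bargmann--Fock space. II}, J. Reine
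Angew. Math. \textbf{429} (1992), 107--113.

\bibitem{VU17} O.~L. Vinogradov and A.~Yu. Ulitskaya, \emph{Zeros of the
Zak transform of averaged totally positive functions}, J. Approx. Theory
\textbf{222} (2017), 55--63.

\end{thebibliography}

\end{document}
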